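\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{crlre}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}

\title{Relative position between spin model subfactors of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two complex Hadamard matrices $u,v$ of order $n$ determine two subfactors $R_u,R_v$ of the hyperfinite $II_1$ factor. Bakshi and Guin asked whether $R_u\cap R_v$ is a factor, when it has finite index, and what the invariants of the pair are. Answers were known in order $2$, for one family in order $4$, and for certain pairs of Fourier type.

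We show that the intersection is always a factor when $n\le5$, and that this fails in every even order $n\ge6$. For all $n$, we characterize finiteness of the index, show that it implies factoriality, and compute the index. We give closed formulae for the Pimsner-Popa constant, Choda's relative entropy, and the interior and exterior angles. The first two come from formulae valid for any two finite index subfactors of a $II_1$ factor. We also prove the inequality $H\le-\log\lambda$ for the Connes-St{\o}rmer relative entropy, find all pairs of spin model subfactors for which it is an equality, and compute $H$ in order $2$.
\end{abstract}

\noindent{\bf AMS Subject Classification No.:} 46L37, 46L10, 46L55, 05B20.

\tableofcontents

\section{Introduction}

\subsection{Notation}
\begin{enumerate}
\item $\Delta_n\subset M_n$ is the diagonal algebra, and $n\ge2$. A complex Hadamard matrix is a unitary in $M_n$ whose entries have modulus $n^{-1/2}$. We put $\Omega=n^{-1/2}(1,\dots,1)$ and write $J_n$ for the projection onto $\bbc\Omega$.
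\item Tracial states are denoted by $\tau$, trace preserving expectations by $E_P$, and Jones projections by $e_P$. We put $\eta(t)=-t\log t$.
\item For von Neumann subalgebras $P,Q$ of $(M,\tau)$, the Pimsner-Popa constant \cite{PP} and the Connes-St{\o}rmer relative entropy \cite{CS} are
\begin{align*}
\lambda(P,Q)&=\sup\{t\ge0:E_Q(x)\ge tx\text{ for all }x\in P_+\},\\
H(P|Q)&=\sup\textstyle\sum_i\big(\tau\eta E_Q(x_i)-\tau\eta E_P(x_i)\big),
\end{align*}
where $\{x_i\}$ runs over the finite partitions of unity in $M_+$. Restricting to partitions in $P_+$ gives Choda's entropy $h(P|Q)\le H(P|Q)$ \cite{Ch}. A subalgebra $N\subset M$ has \emph{finite index} if $\lambda(M,N)>0$.
\item Let $N\subsetneq P,Q\subsetneq M$ be $II_1$ factors with $[M:N]<\infty$, and let $\{m_i\},\{m_j'\}$ be Pimsner-Popa bases of $P$ and $Q$ over $N$. The interior angle \cite{BDLR} is given by
\begin{equation}\label{angle}
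\cos\alpha^N_M(P,Q)=\frac{\sum_{i,j}\|E_N(m_i^*m_j')\|_2^2-1}{\sqrt{[P:N]-1}\,\sqrt{[Q:N]-1}}.
\end{equation}
The exterior angle $\beta^N_M(P,Q)$ is the interior angle of $M\subset\langle M,e_P\rangle,\langle M,e_Q\rangle\subset\langle M,e_N\rangle$.
\item $\cA_0=\Delta_n\subset\cA_1=M_n\subset\cA_2\subset\cdots$ is the Jones tower, with Jones projections $e_k\in\cA_{k+1}$, and $R=(\bigcup_k\cA_k)''$. The spin model subfactor of a complex Hadamard matrix $u$ is $R_u=\{u\Delta_nu^*,e_1,e_2,\dots\}''$. It is irreducible of index $n$ \cite{JS}.
\end{enumerate}

\subsection{Motivation}

The intersection of two finite index subfactors can have infinite index \cite{JX} and need not be a factor, and the invariants of such a pair are known in few cases. Bakshi and Guin \cite{BG} proposed spin model subfactors as a test class. They determined when $R_u=R_v$ and posed the following questions for general $n$, as their Problems 2 and 3.

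\smallskip
\noindent\textbf{Question 1.} Must $R_u\cap R_v$ be a factor?

\noindent\textbf{Question 2.} For which $u,v$ does it have finite index?

\noindent\textbf{Question 3.} What are $\lambda$, $h$, $H$ and the angles of the pair $(R_u,R_v)$?
\smallskip

The paper \cite{BG} treats order $2$ and the standard one-parameter family in order $4$. In order $2$ it leaves $H$ undetermined. In order $4$ it leaves both $H$ and factoriality undetermined when the two parameters differ by an irrational rotation. Bakshi, Ghosh and Kumar \cite{BGK} recently proved factoriality in that case by studying a random walk. Bakshi, Guin and Guruprasad \cite{BGG1,BGG2} studied certain conjugate pairs coming from Fourier matrices. Nicoara \cite{Ni} considers the related but different operation of intersecting standard invariants.

Open Problem 1 of \cite{BG} asks for formulae for arbitrary finite index subfactors $P,Q\subset M$. Bakshi \cite{B} computed $\lambda(P,Q)$ when $P$ and $Q$ contain a common irreducible subfactor of finite index, and stated that $H(P|Q)=-\log\lambda(P,Q)$ in this case. As explained in \cite[\S2.3]{BG}, that argument proves the equality only for $h$.

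Our results on general $n$ use no classification of Hadamard matrices. Classification enters only in order $5$.

\subsection{Statement of the main results}

\subsubsection{The intersection}

The answer to Question 1 is negative, and the least order of a counterexample is six.

\begin{thm}[Theorems \ref{factor} and \ref{nonfactor}]\label{A}
Let $u,v$ be complex Hadamard matrices of order $n$.
\begin{enumerate}[$(i)$]
\item If $n\le5$, or if $R_u\cap R_v$ has finite index in $R$, then $R_u\cap R_v$ is a factor.
\item For every even $n\ge6$ there are $u,v$, differing only in the signs of some rows, for which the centre of $R_u\cap R_v$ is $\bbc\oplus\bbc$.
\end{enumerate}
\end{thm}

The other results are expressed through the unit vectors
\[
\zeta_{ab}=\sqrt n\,\big(u_{ia}\overline{v_{ib}}\big)_{i=1}^n\in\bbc^n,\qquad1\le a,b\le n.
\]
Fixing either index gives an orthonormal basis. Let $w_{ab}$ be the projection onto $\bbc\zeta_{ab}$. For $u=v$ this is the magic unitary of \cite{BaN}. Define $w^{(m)}_{ab}\in M_n^{\otimes m}$ by $w^{(0)}_{ab}=\delta_{ab}$ and
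\[
w^{(m+1)}_{ab}=\sum_cw^{(m)}_{ac}\otimes w_{cb}\quad(m\text{ even}),\qquad
w^{(m+1)}_{ab}=\sum_cw^{(m)}_{ac}\otimes\overline{w_{bc}}\quad(m\text{ odd}).
\]
Let $r_m$ be the dimension of the smallest subspace that contains $\Omega^{\otimes m}$ and is invariant under all the $w^{(m)}_{ab}$. The next theorem answers Question 2.

\begin{thm}[Theorem \ref{index}]\label{Bthm}
The sequence $(r_m)$ is nondecreasing. The algebra $R_u\cap R_v$ has finite index in $R$ if and only if $r_m=r_{m+1}$ for some $m$, and then $[R:R_u\cap R_v]=nr_m$. In particular, a finite index is always an integer multiple of $n$.
\end{thm}

\subsubsection{The invariants}

Join $(a,b)$ to $(a',b')$ when $\langle\zeta_{ab},\zeta_{a'b'}\rangle\ne0$. For $u=v$ this is the graph of Jones' profile matrix \cite[\S2.11]{Jo}. For each connected component $K$ put
\[
d_K=\frac{|K|}{n},\qquad t_K=\frac1n\sum_{(a,b)\in K}|(u^*v)_{ab}|^2.
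\]
The sums below run over the components with $t_K>0$.

\begin{thm}[Theorem \ref{invariants}]\label{C}
For all complex Hadamard matrices $u,v$ of order $n$, the following hold.
\begin{enumerate}[$(i)$]
\item $\lambda(R_u,R_v)^{-1}=\sum d_K$ and $h(R_u|R_v)=\sum t_K\log(d_K/t_K)$.
\item $h(R_u|R_v)\le H(R_u|R_v)\le2\log\sum\sqrt{t_Kd_K}$. Moreover, $H(R_u|R_v)=-\log\lambda(R_u,R_v)$ if and only if the nonzero ratios $t_K/d_K$ are all equal.
\item Put $\kappa=\sum t_K^2/d_K$. If $1<r=[R_u:R_u\cap R_v]<\infty$, then the interior and exterior angles satisfy
\[
\cos\alpha=\frac{r\kappa-1}{r-1},\qquad\cos\beta=\frac{n\kappa-1}{n-1}.
\]
\end{enumerate}
\end{thm}

Parts $(i)$ and $(ii)$ come from Theorem \ref{general}, which computes $\lambda$ and $h$ for any two finite index subfactors and also proves the equality stated in \cite{B}. Part $(ii)$ gives $H=\log2$ for the whole family in order $4$ (Corollary \ref{four}). In order $2$ the ratios $t_K/d_K$ are usually different, and a separate argument is needed.

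\begin{thm}[Theorem \ref{two}]\label{D}
Let $n=2$, write $|(u^*v)_{11}|=\cos\phi$, and put $f(s)=\eta(\cos^2s)+\eta(\sin^2s)$. Then $H(R_u|R_v)=\max_s\big(f(s+\phi)-f(s)\big)$.
\end{thm}

We do not decide Question 1 in odd orders $n\ge7$. When $n\ge3$ and the nonzero ratios $t_K/d_K$ differ, we obtain only the stated bounds for $H$.

\subsection{Outline of the paper}
Section \ref{S2} concerns two arbitrary subfactors, and Section \ref{S3} applies it to spin models. Section \ref{S4} contains the positive results on the intersection. Section \ref{S5} treats order $2$. The counterexamples are constructed in Section \ref{S6}, which needs only the opening paragraphs of Section \ref{S3} and Section \ref{S4} up to Lemma \ref{centre}. Section \ref{S7} lists the remaining questions.

\section{Formulae for the invariants of two subfactors}\label{S2}

We use Klein's inequality: $\tau\eta(a)\le-\tau(a\log b)+\tau(b-a)$ for positive $a,b$ with $b$ invertible. By continuity, only partitions into invertible elements are needed in the definitions of $H$ and $h$.

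\begin{lmma}\label{upper}
Let $P,Q$ be von Neumann subalgebras of $(M,\tau)$, and let $\Theta:P\to Q$ be a linear map with $\Theta(y)\ge y$ for all $y\in P_+$. Then $H(P|Q)\le\log\tau(\Theta(1))$. In particular, $H(P|Q)\le-\log\lambda(P,Q)$.
\end{lmma}
\begin{proof}
Put $c=\tau(\Theta(1))$. Given a partition $\{x_i\}$ into invertible elements, put $y_i=E_P(x_i)$ and $b_i=\Theta(y_i)/c\in Q$. Operator monotonicity gives $\log b_i\ge\log y_i-\log c$. Since $\log b_i\in Q$ and $\log y_i\in P$, Klein's inequality yields
\[
\tau\eta E_Q(x_i)\le-\tau(x_i\log b_i)+\tau(b_i-x_i)\le\tau\eta(y_i)+\tau(x_i)\log c+\tau(b_i-x_i).
\]
Now sum over $i$ and use $\sum\tau(b_i)=1$. For the last assertion take $\Theta=\lambda(P,Q)^{-1}E_Q$ when $\lambda(P,Q)>0$.
\end{proof}

Let $P,Q$ be finite index subfactors of a $II_1$ factor $M$, and put $M_1=\langle M,e_Q\rangle$. Let $T=[M:Q]E_M$ and $\Tr=\tau\circ T$ on $M_1$, so that $T(xe_Qy)=xy$. Define
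\[
\varrho=E_{P'\cap M_1}(e_Q),\qquad s=\text{the support projection of }\varrho.
\]
Then $\varrho$ is a positive element of the finite-dimensional algebra $P'\cap M_1$, and $\Tr\varrho=1$. We have $e_Q\le s$, because $\Tr((1-s)e_Q)=\Tr((1-s)\varrho)=0$.

Popa's paving theorem \cite{Po} states that, for a finite index subfactor $P\subset M_1$ and $x\in M_1$, the element $E_{P'\cap M_1}(x)$ is a norm limit of sums $\sum_ip_ixp_i$, where $\{p_i\}$ is a finite partition of unity by projections of $P$. We use it in the way Pimsner and Popa \cite{PP} used such partitions for $P=M$.

\begin{thm}\label{general}
With this notation the following hold.
\begin{enumerate}[$(i)$]
\item $\lambda(P,Q)^{-1}=\|T(s)\|$.
\item $h(P|Q)=\Tr\eta(\varrho)$.
\item If $P'\cap M=\bbc$, then $\lambda(P,Q)^{-1}=\Tr s$ and $H(P|Q)\le2\log\Tr\varrho^{1/2}$. In this case $H(P|Q)=-\log\lambda(P,Q)$ if and only if $\varrho$ is a multiple of $s$.
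\item If $(P\cap Q)'\cap M=\bbc$, then $H(P|Q)=h(P|Q)=-\log\lambda(P,Q)$.
\end{enumerate}
\end{thm}
\begin{proof}
$(i)$ Let $a\in P'\cap M_1$ be positive with support $s$, and take inverses in $sM_1s$. Apply the Cauchy-Schwarz inequality
\begin{equation}\label{CS}
T(b^*c)^*T(b^*c)\le\|T(b^*b)\|\,T(c^*c)
\end{equation}
to $b=a^{1/2}$ and $c=a^{-1/2}x^{1/2}e_Q$, where $x\in P_+$. Since $b^*c=x^{1/2}e_Q$, we get
\begin{equation}\label{theta}
x\le\Theta_a(x):=\|T(a)\|\,T(e_Qa^{-1}xe_Q).
\end{equation}
The map $\Theta_a$ takes values in $Q$, because $e_QM_1e_Q=Qe_Q$. For $a=s$ the inequality reads $x\le\|T(s)\|E_Q(x)$.

Conversely, put $\lambda=\lambda(P,Q)$ and $g_\varepsilon(t)=t/(t+\varepsilon)$. For a projection $p\in P$ we have $g_\varepsilon(pe_Qp)=p(E_Q(p)+\varepsilon)^{-1}e_Qp$, and hence
\[
T\big(g_\varepsilon(pe_Qp)\big)=p(E_Q(p)+\varepsilon)^{-1}p\le p(\lambda p+\varepsilon)^{-1}p\le\lambda^{-1}p.
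\]
Summing over a partition gives $T(g_\varepsilon(\sum p_ie_Qp_i))\le\lambda^{-1}$. By paving, $T(g_\varepsilon(\varrho))\le\lambda^{-1}$. Letting $\varepsilon\to0$ gives $T(s)\le\lambda^{-1}$.

$(ii)$ For $x\in P_+$ we have $\tau\eta E_Q(x)=\Tr\eta(e_Qxe_Q)=\Tr\eta(x^{1/2}e_Qx^{1/2})$. So a partition by projections gives $h(P|Q)\ge\Tr\eta(\sum p_ie_Qp_i)$, and paving gives $h(P|Q)\ge\Tr\eta(\varrho)$.

Let $x\in P_+$ be invertible. The functional $\Tr(\,\cdot\,\varrho)$ is a tracial state on $P$, so $x\varrho$ and $x^{1/2}e_Qx^{1/2}$ both have trace $\tau(x)$. Klein's inequality in $sM_1s$ gives
\[
\tau\eta E_Q(x)\le-\Tr\big(x^{1/2}e_Qx^{1/2}\log(x\varrho)\big)=\tau\eta(x)-\Tr(xe_Q\log\varrho).
\]
Summing over a partition, we obtain $h(P|Q)\le-\Tr(e_Q\log\varrho)=\Tr\eta(\varrho)$.

$(iii)$ Now $T(a)\in P'\cap M$ is the scalar $\Tr a$. This gives the formula for $\lambda$. For $a=\varrho^{1/2}$ it gives $\tau(\Theta_a(1))=\Tr(a)\Tr(\varrho a^{-1})=(\Tr\varrho^{1/2})^2$, so Lemma \ref{upper} and \eqref{theta} bound $H$. If $\varrho$ is not a multiple of $s$, then $(\Tr\varrho^{1/2})^2<\Tr s$. If it is, then $\Tr\eta(\varrho)$ and $2\log\Tr\varrho^{1/2}$ both equal $\log\Tr s$.

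$(iv)$ The element $c=T(\varrho e_Q)$ commutes with $P\cap Q$, so it is a scalar. The pull-down identity gives $\varrho e_Q=ce_Q$. Applying $E_{P'\cap M_1}$ gives $\varrho^2=c\varrho$, and $(ii)$ and $(iii)$ apply.
\end{proof}

\section{Pairs of spin model subfactors}\label{S3}

From now on put $P=R_u$, $Q=R_v$ and $N=P\cap Q$. Let $A=u\Delta_nu^*$ and $B=v\Delta_nv^*$, with minimal projections $p_a=uE_{aa}u^*$ and $p_b'=vE_{bb}v^*$. Put $P_0=\bbc$, $P_1=A$ and $P_{k+1}=\langle P_k,e_k\rangle$, and define $Q_k$ in the same way. We use the following standard facts, and their analogues for $Q$.

\begin{enumerate}[(F1)]
\item $(P_k)$ is a Jones tower and $E_{\cA_k}(P)=P_k$. The $e_k$ commute with $\Delta_n$. An orthonormal basis of $\Delta_n$ is an orthonormal Pimsner-Popa basis of $R$ over $P$. See \cite[Ch.~5]{JS}.
\item The map
\[
x_1\otimes\cdots\otimes x_k\mapsto x_1(e_1)x_2(e_2e_1)x_3\cdots(e_{k-1}\cdots e_1)x_k
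\]
is a multiple of a unitary $\Delta_n$-bimodule map from $M_n\otimes_{\Delta_n}\cdots\otimes_{\Delta_n}M_n$ onto $\cA_k$. See \cite[\S2]{JP}. By the same fact for $\bbc\subset A$, it identifies $A^{\otimes k}$ with $P_k$.
\item (Ocneanu compactness, \cite[\S5.7]{JS}.) Take a nondegenerate commuting square of connected finite-dimensional inclusions, with rows $D_0\subset D_1$ and $\widetilde D_0\subset\widetilde D_1$, where $D_i\subset\widetilde D_i$, and with the Markov trace. Iterating the basic construction along the rows gives a subfactor whose relative commutant is $D_1'\cap\widetilde D_0$.
\end{enumerate}

Identify $L^2(\Delta_n)$ with $\bbc^n$, so that $1$ corresponds to $\Omega$. By (F1), $d\otimes y\mapsto dy$ is a unitary from $\bbc^n\otimes L^2(Q)$ onto $L^2(R)$. It identifies $\langle R,e_Q\rangle$ with $M_n\otimes Q$, the projection $e_Q$ with $J_n\otimes1$, and $\Tr$ with the tensor product of the matrix trace and $\tau$.

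Let $\pi:P\to M_n\otimes Q$ be the resulting embedding, and define $\pi':Q\to M_n\otimes P$ symmetrically. Applying $\pi$ and $\pi'$ alternately to the last tensor factor gives embeddings
\[
\pi_m:P\to M_n^{\otimes m}\otimes S_m,\qquad S_m=P\ \ (m\text{ even}),\qquad S_m=Q\ \ (m\text{ odd}).
\]

\begin{lmma}\label{commutant}
We have $\pi(e_k)=1\otimes e_k$ and $\pi(p_a)=\sum_bw_{ab}\otimes p_b'$. For all $m$,
\[
\pi_m(P)'\cap(M_n^{\otimes m}\otimes S_m)=\{w^{(m)}_{ab}:1\le a,b\le n\}'\otimes1.
\]
\end{lmma}
\begin{proof}
The first formula holds because $e_k\in Q$ commutes with $\Delta_n$. For $d\in\Delta_n$, write $p_ad=\sum_bd_bp_b'$ with $d_b\in\Delta_n$. Applying both sides to the $b$-th column of $v$ gives
\[
d_b(i)=n\,u_{ia}\overline{v_{ib}}\sum_j\overline{u_{ja}}v_{jb}\,d(j).
\]
That is, $d_b=w_{ab}d$, which proves the second formula. By symmetry, $\pi'(p_c')=\sum_b\overline{w_{bc}}\otimes p_b$.

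Suppose that $m$ is odd. Then $\pi_m(e_k)=1\otimes e_k$ and $\pi_m(p_a)=\sum_bw^{(m)}_{ab}\otimes p_b'$. Consider
\[
\begin{matrix}
M_n^{\otimes m}\otimes1&\subset&M_n^{\otimes m}\otimes B\\
\cup&&\cup\\
\bbc&\subset&\pi_m(A).
\end{matrix}
\]
This is a commuting square, since $\sum_bw^{(m)}_{ab}=1$. It is nondegenerate by a dimension count. Its inclusions are connected, since no $w^{(m)}_{ab}$ vanishes. Its iterated basic construction, with Jones projections $1\otimes e_k$, is $\pi_m(P)\subset M_n^{\otimes m}\otimes Q$. So (F3) gives the claim. Even $m>0$ is treated in the same way, and $m=0$ is trivial.
\end{proof}

\begin{thm}\label{invariants}
Let $z_K$ be the projection onto the span of $\{\zeta_{ab}:(a,b)\in K\}$. Then $z_K$ has rank $d_K$, and
\[
\varrho=\sum_K\frac{t_K}{d_K}\,z_K\otimes1.
\]
Consequently, all assertions of Theorem \ref{C} hold.
\end{thm}
\begin{proof}
A projection commutes with all the $w_{ab}$ exactly when each $\zeta_{ab}$ lies in its range or in its kernel. Hence $\{w_{ab}\}'$ is abelian, with minimal projections $z_K$. For each fixed $a$, the vectors $\zeta_{ab}$ with $(a,b)\in K$ form an orthonormal basis of the range of $z_K$. Therefore $z_K=\frac1n\sum_{(a,b)\in K}w_{ab}$. Since $|\langle\zeta_{ab},\Omega\rangle|=|(u^*v)_{ab}|$, we get $\Tr z_K=d_K$ and $\Tr(z_KJ_n)=t_K$. Lemma \ref{commutant} now gives the formula for $\varrho$, and Theorem \ref{general} gives parts $(i)$ and $(ii)$ of Theorem \ref{C}.

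For part $(iii)$, suppose that $N$ is a subfactor with $1<r=[P:N]<\infty$. Let $\{m_i\}$ be a basis of $P$ over $N$. We claim that
\begin{equation}\label{average}
\sum_im_ie_Qm_i^*=r\varrho.
\end{equation}
The left side commutes with $P$, because $e_Q$ commutes with $N$. If $z\in P'\cap\langle R,e_Q\rangle\subset M_n\otimes1$, then $ze_Q=de_Q$ for some $d\in\Delta_n$. Since $E_P(d)=\tau(d)$,
\[
\Tr\Big(z\sum_im_ie_Qm_i^*\Big)=\tau\Big(d\sum_im_i^*m_i\Big)=r\tau(d)=r\Tr(z\varrho).
\]
This proves \eqref{average}. For the interior angle, the sum in \eqref{angle} is therefore
\[
\sum_i\|E_Q(m_i)\|_2^2=r\Tr(e_Q\varrho)=r\Tr\varrho^2=r\kappa.
\]

For the exterior angle, use $e_P=\sum m_ie_Nm_i^*$ and $E_R(e_N)=(nr)^{-1}$. For $x\in R$ they give
\[
E_R(e_Pxe_Q)=\frac1{nr}\sum_im_iE_Q(m_i^*x)=\frac1n\,\varrho(x),
\]
where $\varrho(x)$ is the image of the vector $x\in L^2(R)$ under $\varrho$. Put $d_i=\sqrt nE_{ii}$. Then $\{\sqrt n\,d_ie_P\}$ and $\{\sqrt n\,d_ie_Q\}$ are bases of $\langle R,e_P\rangle$ and $\langle R,e_Q\rangle$ over $R$. The sum in \eqref{angle} becomes $\sum_{i,j}\|\varrho(d_id_j)\|_2^2=n\Tr\varrho^2=n\kappa$.
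\end{proof}

\begin{crlre}\label{four}
Let $u(z)$ be the matrix with columns $\frac12(1,1,1,1)$, $\frac12(1,iz,-1,-iz)$, $\frac12(1,-1,1,-1)$ and $\frac12(1,-iz,-1,iz)$, where $|z|=1$. If $z'\ne\pm z$, then
\[
H(R_{u(z)}|R_{u(z')})=h(R_{u(z)}|R_{u(z')})=\log2.
\]
\end{crlre}
\begin{proof}
Put $c=z\overline{z'}\ne\pm1$. The eight vectors $\zeta_{ab}$ with $a\equiv b\pmod2$ are $\frac12(1,\pm1,1,\pm1)$ and $\frac12(1,\pm c,1,\pm c)$, each occurring twice. The others have the form $(x,y,-x,-y)$. So these eight pairs form a component, with $d_K=2$ and $t_K=1$.
\end{proof}

The Sano-Watatani angle \cite{SW} is read off from the spectrum of $e_Pe_Qe_P$, which has the following description.

\begin{ppsn}\label{SWangle}
Let $\Lambda_k$ be the $n^k\times n^k$ matrix with entries $\langle w_{a_1b_1}\cdots w_{a_kb_k}\Omega,\Omega\rangle$. The spectrum of $e_Pe_Qe_P$ on $L^2(P)$ is the closure of the union of the spectra of the matrices $\Lambda_k\Lambda_k^*$.
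\end{ppsn}
\begin{proof}
The map $E_Q|_P$ is $\pi$ followed by the vector state of $\Omega$ on the first factor. By Lemma \ref{commutant} and (F2), $\Lambda_k$ is therefore the transposed matrix of $E_Q:P_k\to Q_k$ in orthonormal bases. The subspaces $P_k$ are invariant under $e_Pe_Qe_P$, and their union is dense in $L^2(P)$.
\end{proof}

\section{Factoriality and index of $R_u\cap R_v$}\label{S4}

Put $C_k=P_k\cap Q_k$. By (F1), $E_{\cA_k}(N)=C_k$, so $N=(\bigcup_kC_k)''$. We have $e_k\in C_{k+1}$, and the identity $xe_k=nE_{\cA_k}(xe_k)e_k$ shows that $C_{k+1}e_k=C_ke_k$. Thus $(C_k)$ is a Markov tower with $C_0=\bbc$. By \cite[\S3]{CHPS} it has a principal graph $\Gamma$. This is a connected, locally finite bipartite graph with a base vertex $*$ and the following properties.
\begin{itemize}
\item The simple summands of $C_k$ are the endpoints of the paths of length $k$ from $*$, and the inclusions are given by the edges of $\Gamma$. In particular, $\|\Gamma\|^2=\lim_k(\dim C_k)^{1/k}$.
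\item If $p$ is a minimal projection of $C_{k-1}$, then $pe_k$ is a minimal projection of $C_{k+1}$ at the same vertex.
\item A minimal projection of $C_k$ at the vertex $x$ has trace $n^{-k/2}\mu(x)$, where $\mu>0$ and $\Gamma\mu=\sqrt n\,\mu$.
\end{itemize}
We also use that an infinite connected graph of norm at most $2$ is $A_\infty$, $D_\infty$ or the line $\bbz$, and that each of these has norm $2$ \cite[\S1.4]{GHJ}.

The next lemma is the familiar description of a centre by bounded harmonic functions. A random walk of this kind is used in \cite{BGK}.

\begin{lmma}\label{centre}
The centre of $N$ is linearly isomorphic to the space of functions $\nu$ on the vertices of $\Gamma$ such that $\Gamma\nu=\sqrt n\,\nu$ and $\nu/\mu$ is bounded.
\end{lmma}
\begin{proof}
For $z$ central in $N$, the functional $\tau_z=\tau(z\,\cdot\,)$ is a trace on $N$. If $p\in C_{k-1}$ and $j\ge k$, then
\[
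\tau_z(pe_j)=n\tau_z(pe_je_{j+1}e_j)=n\tau_z(pe_{j+1}e_je_{j+1})=\tau_z(pe_{j+1}).
\]
Since $e_j\to1/n$ weakly, $\tau_z(pe_k)=\tau_z(p)/n$. Hence, for $p$ minimal in $C_k$ at $x$, the number $\nu(x)=n^{k/2}\tau_z(p)$ is independent of $k$. The function $\nu$ satisfies $\Gamma\nu=\sqrt n\,\nu$ and $|\nu|\le\|z\|\mu$, and it determines $z$.

Conversely, the space in question is spanned by eigenfunctions with $0\le\nu\le\mu$. Each of these defines a positive trace on $\bigcup C_k$ dominated by $\tau$, and such a trace has the form $\tau_z$.
\end{proof}

\begin{thm}\label{factor}
If $\lambda(R,N)>0$, or if $n\le5$, then $N$ is a factor.
\end{thm}
\begin{proof}
If $\Gamma$ is finite, then $N$ is a factor by Lemma \ref{centre} and the Perron-Frobenius theorem.

\textit{Finite index.} For odd $k$, $\cA_k$ is a full matrix algebra. Let $z_1,\dots,z_t$ be the minimal central projections of $C_k$, and choose a rank one projection $p\in\cA_k$ with $\|z_jpz_j\|=1/t$ for all $j$. Then $E_N(p)=E_{C_k}(\sum z_jpz_j)$ has norm at most $1/t$. So $t\le\lambda(R,N)^{-1}$ for every odd $k$, and $\Gamma$ is finite.

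\textit{The case $n\le4$.} The positive eigenfunction $\mu$ gives $\|\Gamma\|\le\sqrt n$. If $\Gamma$ is infinite, then $n=4$ and $\Gamma$ is $A_\infty$, $D_\infty$ or $\bbz$. On the first two graphs, the solutions of $\Gamma\nu=2\nu$ form a one-dimensional space. On $\bbz$ the solutions are affine, so $\mu$ and all solutions dominated by it are constant. Lemma \ref{centre} applies in each case.

\textit{The case $n=5$.} By Haagerup's theorem \cite{Ha}, every complex Hadamard matrix of order $5$ is obtained from the Fourier matrix by multiplying on both sides by monomial unitaries. Hence $A$ and $B$ are spanned by finite cyclic groups $G$ and $G'$ of monomial unitaries.

For every monomial unitary $g$, the map $\Ad g$ preserves $\Delta_n\subset M_n$, so it extends to an automorphism of $R$ fixing all the $e_k$. This defines an action of $\mathbb T^n\rtimes S_n$ on $R$. The group $G$ fixes $P$ pointwise, and averaging over $G$ sends $dy$ to $\tau(d)y$ for $d\in\Delta_n$, $y\in P$. Thus $P=R^G$, and similarly $Q=R^{G'}$. So $N$ contains the fixed algebra $N_0$ of the whole group.

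The torus acts by inner automorphisms with fixed algebra $\Delta_n'\cap R$, whence $\lambda(R,N_0)\ge c:=1/(n\cdot n!)$. For invertible $x\in R_+$, apply this to $x'=E_N(x)^{-1/2}xE_N(x)^{-1/2}$, which satisfies $E_{N_0}(x')=1$. We get $cx\le E_N(x)$. So $N$ has finite index, and the first case applies.
\end{proof}

To compute the index we use bimodules. A normal completely positive map $\Phi:P\to R$ has a $P$-$R$ bimodule $\cH(\Phi)$ with a cyclic vector $\xi_\Phi$ such that $\langle x\xi_\Phi y,\xi_\Phi\rangle=\tau(\Phi(x)y)$. Let $\dim\Phi$ be its dimension as a right $R$-module. Write $\Psi\preceq\Phi$ if $\Psi$ and $c\Phi-\Psi$ are completely positive for some $c>0$.

By the Radon-Nikodym theorem for completely positive maps, the maps $\Psi\preceq\Phi$ correspond linearly and bijectively to the positive elements $z\in\End\cH(\Phi)$, with $\xi_\Psi=z^{1/2}\xi_\Phi$. Thus $\dim\Psi\le\dim\Phi$. If these dimensions are finite and equal and $\End\cH(\Phi)$ is finite-dimensional, then $z$ is invertible, and so $\Phi\preceq\Psi$.

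\begin{thm}\label{index}
The sequence $(r_m)$ is nondecreasing. We have $\lambda(R,N)>0$ if and only if $r_m=r_{m+1}$ for some $m$, and then $[P:N]=r_m$.
\end{thm}
\begin{proof}
Let $\Phi_0$ be the inclusion of $P$ in $R$, and put $\Phi_m=E_{S_m}\Phi_{m-1}$. Then $\Phi_m$ is $\pi_m$ followed by the vector state of $\Omega^{\otimes m}$. Let $V$ be the subspace of dimension $r_m$ defined in the introduction. By Lemma \ref{commutant}, the closed span of $\pi_m(P)(\Omega^{\otimes m}\otimes1)S_m$ is $V\otimes L^2(S_m)$. Hence $\cH(\Phi_m)=V\otimes L^2(R)$ and $\dim\Phi_m=r_m$. The algebra $\End\cH(\Phi_m)$ is finite-dimensional, because $\pi_m(P)$ has finite index in $M_n^{\otimes m}\otimes R$.

The maps $nE_P-\mathrm{id}$ and $nE_Q-\mathrm{id}$ are completely positive \cite{PP}. Therefore $\Phi_m\preceq\Phi_{m+1}$ and $r_m\le r_{m+1}$.

Put $\Phi_\infty=E_N|_P$ and $r=\dim\Phi_\infty$. Since $\cH(\Phi_\infty)=L^2(P)\otimes_NL^2(R)$, the number $r\in[1,\infty]$ is the value at $1$ of the canonical semifinite trace of $\langle P,e_N\rangle$.

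Suppose that $\lambda(R,N)>0$. By Theorem \ref{factor}, $N$ is a subfactor, so $r=[P:N]<\infty$ and $\Phi_0\preceq\Phi_\infty$. Composing with $\Phi_m$ gives $\Phi_m\preceq\Phi_\infty$. Hence $r_m\le r$ for all $m$, and two consecutive terms agree.

Conversely, suppose that $r_m=r_{m+1}$. Then $\Phi_{m+1}\preceq\Phi_m$. It follows that the cone $\{\Psi:\Psi\preceq\Phi_m\}$ is stable under left composition with both $E_P$ and $E_Q$. So it contains $\Phi_j$ for all $j\ge m$. It is a closed cone in a finite-dimensional space, and $\Phi_j\to\Phi_\infty$ pointwise in $\|\cdot\|_2$ by von Neumann's theorem on alternating projections. Hence $\Phi_\infty\preceq\Phi_m$ and $r\le r_m$.

The canonical trace of $\langle P,e_N\rangle$ is thus finite, and it restricts to $r\tau$ on the factor $P$. So $rE_P(e_N)=1$. Inequality \eqref{CS} for the map $rE_P$, with $b=1$ and $c=x^{1/2}e_N$, gives $x\le rE_N(x)$ for $x\in P_+$. Therefore $\lambda(R,N)\ge1/(nr)$. The first implication now gives $r_m\le r=[P:N]$, so equality holds.
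\end{proof}

\section{Subfactors arising from $2\times2$ complex Hadamard matrices}\label{S5}

We use a theorem of Hein\"avaara \cite{He}. For Hermitian matrices $K_0,K_1$ there is a positive measure $\omega$ on $\mathbb R^2$ such that
\begin{equation}\label{hein}
\Tr|xK_0+yK_1|^p=p(p+1)\int|ax+by|^p\,d\omega(a,b)\qquad(x,y\in\mathbb R,\ p>0).
\end{equation}
Replacing $K_i$ by $\left[\begin{smallmatrix}0&K_i\\K_i^*&0\end{smallmatrix}\right]$ and halving the measure extends this to rectangular matrices.

\begin{thm}\label{two}
With the notation of Theorem \ref{D},
\[
H(R_u|R_v)=H(A|B)=\gamma,\qquad\text{where }\gamma=\max_s\big(f(s+\phi)-f(s)\big).
\]
\end{thm}
\begin{proof}
Let $p(s)$ be the projection onto $(\cos s,\sin s)$, and let $D(s)\subset M_2$ be the unital algebra it generates. The pair $(A,B)$ is unitarily conjugate to $(D(0),D(\phi))$. The partition $\{p(-s),1-p(-s)\}$ gives $H(A|B)\ge f(s+\phi)-f(s)$. Hence $H(A|B)\ge\gamma$.

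By \cite[\S2.3]{BG}, $H(P|Q)$ is the increasing limit of $H(P_k|Q_k)$. By \cite[\S6.2]{BG}, for odd $k$ the pair $P_k,Q_k\subset\cA_k$ is isomorphic to $A\otimes M_m,B\otimes M_m\subset M_2\otimes M_m$ for some $m$. For $x\in(M_2\otimes M_m)_+$ put $F(s)=\Tr\eta E_{D(s)\otimes M_m}(x)$. It suffices to prove that $F(\phi)-F(0)\le\gamma\Tr x$.

Write $x=y^*y$, where $y$ has block columns $K_0,K_1$, and put $K(s)=K_0\cos s+K_1\sin s$. Then
\[
F(s)=\Tr\eta(|K(s)|^2)+\Tr\eta(|K(s+\pi/2)|^2).
\]
The integrals in \eqref{hein} are finite for all $p>0$, so we may differentiate at $p=2$. This gives
\[
\Tr\eta(|K(s)|^2)=6\int\eta\big((a\cos s+b\sin s)^2\big)\,d\omega-\tfrac53\Tr|K(s)|^2.
\]
In polar coordinates $(a,b)=(r\cos t,r\sin t)$ we obtain
\[
F(s)=6\int\big(r^2f(s-t)+\eta(r^2)\big)\,d\omega-\tfrac53\Tr x.
\]
By \eqref{hein} with $p=2$, $6\int r^2d\omega=\Tr x$. Therefore
\[
F(\phi)-F(0)=6\int r^2\big(f(\phi-t)-f(-t)\big)\,d\omega\le\gamma\Tr x.\qedhere
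\]
\end{proof}

It is shown in \cite{BG} that $h(R_u|R_v)=f(\phi)$. Since $f'(0)=0$, we conclude that $H(R_u|R_v)>h(R_u|R_v)$ unless $\phi$ is a multiple of $\pi/4$.

\section{Subfactors arising from $2q\times2q$ complex Hadamard matrices}\label{S6}

We construct a pair whose graph $\Gamma$ is the line $\bbz$. The main work is an upper bound for $\dim C_k$, which we obtain by reducing modulo $2$. The closest earlier argument is that of Bisch and Nicoara \cite{BN}. They use a congruence modulo $2$ to control the vectors killed by all caps, and deduce that the principal graph of certain real Hadamard subfactors has norm at most $2$. Our tower and our computation modulo $2$ are different.

\subsection{The matrices}

Let $q\ge3$ be a prime power and put $n=2q$. Let $g$ generate $\bbf_q^\times$. In $Y=\bbf_q^2$ consider the four distinct lines
\[
Y_0=\{(0,t)\},\qquad Y_1=\{(t,0)\},\qquad Y_+=\{(t,t)\},\qquad Y_-=\{(t,gt)\}.
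\]
Fix a nontrivial additive character $\psi$ of $\bbf_q$. The Weyl operators $W_{(x,z)}\xi_t=\psi(zt)\xi_{t+x}$ on $\ell^2(\bbf_q)$ form an orthonormal basis of $M_q$, and $W_yW_{y'}\in\mathbb TW_{y+y'}$. The spaces $\cB_i=\operatorname{span}\{W_y:y\in Y_i\}$ are maximal abelian subalgebras. They are mutually orthogonal, in the sense that $\tau(xx')=\tau(x)\tau(x')$ for $x,x'$ in two different ones.

Index the matrix units of $M_2$ by $\{0,1\}$, and put $\sigma_1=E_{01}+E_{10}$ and $\sigma_3=E_{00}-E_{11}$. In $M_n=M_2\otimes M_q$ let $X=\sigma_1\otimes1$, $Z=\sigma_3\otimes1$ and
\[
\Delta=E_{00}\otimes\cB_0+E_{11}\otimes\cB_1,\qquad
A=(1+\sigma_1)\otimes\cB_++(1-\sigma_1)\otimes\cB_-,\qquad B=ZAZ.
\]
Then $\Delta$ and $A$ are orthogonal maximal abelian subalgebras. In a basis that diagonalizes $\Delta$, we therefore have $A=u\Delta_nu^*$ for a complex Hadamard matrix $u$, and $B=v\Delta_nv^*$ with $v=Zu$. Here $Z$ is a diagonal matrix of signs. Matrices of this type appear in \cite{HS,MW}. Observe that
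\begin{equation}\label{C1}
C_1=A\cap B=\operatorname{span}\{1,X\},\qquad ZXZ=-X.
\end{equation}

\subsection{A computation in characteristic two}

Let $\cL$ be the set of the $n$ translates of $Y_0$ and $Y_1$, and put $\ell_s(y)=y+Y_s$ for $s=0,1$. Consider the graded ring
\[
\Pi=\bbz\langle\cL\rangle\Big/\Big(\ell^2\ \ (\ell\in\cL),\ \ \sum_{\ell\in\cL}\ell\Big),\qquad\overline\Pi=\Pi\otimes\bbf_2.
\]
A \emph{cup} is one of the $2k-1$ maps $(\bbc^n)^{\otimes(k-1)}\to(\bbc^n)^{\otimes k}$ that either insert the sum of the basis vectors at a given place, or repeat the basis vector at a given place. Let $I_k$ be the sum of their ranges, so that $\Pi_k\otimes\bbc=(\bbc^n)^{\otimes k}/I_k$. The range projections of the cups are the Jones projections of the spin representation of the Temperley-Lieb algebra on $2k$ strings with loop value $\sqrt n$. So $I_k^\perp$ is the range of the Jones-Wenzl projection, and the formula for its trace \cite{GHJ,Jo} gives
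\begin{equation}\label{delta}
\dim I_k^\perp=\delta_k,\qquad\delta_0=1,\quad\delta_1=n-1,\quad\delta_{k+1}=(n-2)\delta_k-\delta_{k-1}.
\end{equation}

Let $U\subset\overline\Pi_1$ be the space of even weight vectors in $\bbf_2^{\cL}$, modulo $\sum\ell$. It has dimension $n-2$, and the dot product induces a nondegenerate alternating form $\langle\,,\rangle$ on it. Fix $\ell_*\in\cL$ and put $t_\ell=\ell+\ell_*$. The $t_\ell$ with $\ell\ne\ell_*$ span $U$, with the single relation $\sum t_\ell=0$. Put $c=\sum_\ell t_\ell\otimes t_\ell$. If $a=\sum a_\ell\ell$ has even weight, then
\begin{equation}\label{snake}
\sum_\ell\langle a,t_\ell\rangle t_\ell=\sum_\ell(a_\ell+a_{\ell_*})t_\ell=a\quad\text{in }U.
\end{equation}

\begin{lmma}\label{ring}
The kernel of the natural map from the tensor algebra $T(U)$ to $\overline\Pi$ is the ideal generated by $c$. The groups $\Pi_k$ have no $2$-torsion.
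\end{lmma}
\begin{proof}
In $\overline\Pi$ we have $t_\ell^2=\ell\ell_*+\ell_*\ell$, so $c$ maps to $0$. Put
\[
\Sigma=T(U)/(c)=\bbf_2\langle t_\ell:\ell\ne\ell_*\rangle\Big/\Big(\sum t_\ell,\ \sum t_\ell^2\Big).
\]
The rule $D(t_\ell)=t_\ell^2$ defines a derivation of $\Sigma$, since it sends the first relation to the second and the second to $0$. In characteristic two, $D^2$ is also a derivation. It vanishes on the generators, so $D^2=0$.

Let $t_\ell$ act on $\Sigma$ by left multiplication. The $n$ operators $D+t_\ell$ then have square $0$ and sum $0$. So $\ell\mapsto D+t_\ell$ is a representation of $\overline\Pi$. Its composition with $\Sigma\to\overline\Pi$ is the left regular representation of $\Sigma$. Hence $\Sigma\to\overline\Pi$ is injective.

The relations $\ell_*t_\ell=t_\ell\ell_*+t_\ell^2$ and $\ell_*^2=0$ show that $\overline\Pi=\Sigma+\Sigma\ell_*$. In a symplectic basis $a_1,b_1,a_2,b_2,\dots$ of $U$, we have $c=\sum(a_i\otimes b_i+b_i\otimes a_i)$ by \eqref{snake}. Order words lexicographically with $a_1$ as the largest letter. Then $\Sigma_k$ is spanned by the words that avoid $a_1b_1$. Their number $m_k$ satisfies $m_{-1}=0$, $m_0=1$ and $m_{k+1}=(n-2)m_k-m_{k-1}$. Consequently
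\[
\dim_{\bbf_2}\overline\Pi_k\le m_k+m_{k-1}=\delta_k=\operatorname{rank}\Pi_k,
\]
which excludes $2$-torsion.
\end{proof}

\begin{lmma}\label{inject}
Let $0\ne o\in U$. Let $x\in U^{\otimes k}$ be a sum of tensors $a_1\otimes\cdots\otimes a_k$ with $a_k=o$ and $\langle a_i,a_{i+1}\rangle=0$ for all $i<k$. If $x$ maps to $0$ in $\overline\Pi$, then $x=0$.
\end{lmma}
\begin{proof}
Define $\chi(a\otimes b)=a\otimes b+\langle a,b\rangle c$, and let $\chi_i$ be $\chi$ acting in positions $i,i+1$. By \eqref{snake} and $\langle t_\ell,t_\ell\rangle=0$,
\[
\chi_1\chi_2(c\otimes a)=\chi_1(c\otimes a+a\otimes c)=a\otimes c.
\]
Consider $\widehat\chi=\chi_1\chi_2\cdots\chi_{2k-1}$ on $U^{\otimes2k}$. For $i\le2k-2$, it takes a tensor with $c$ in positions $i,i+1$ to a sum of tensors with $c$ in positions $i+1,i+2$.

Every $\chi_i$ fixes $x\otimes o^{\otimes k}$. By Lemma \ref{ring}, $x$ lies in the ideal generated by $c$. Hence $x\otimes o^{\otimes k}=\widehat\chi^{\,k}(x\otimes o^{\otimes k})$ is a sum of tensors with $c$ inside the last $k$ positions. Choose $a$ with $\langle a,o\rangle=1$, and apply $\langle a,\cdot\rangle$ in each of these positions. This sends $c$ to $\langle a,a\rangle=0$ and sends $x\otimes o^{\otimes k}$ to $x$. So $x=0$.
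\end{proof}

For $y\in Y$ put $\hat y=\ell_0(y)+\ell_1(y)\in U$. These vectors are nonzero and distinct, since $n\ge6$. Call the translates of $Y_+$ and $Y_-$ \emph{slanted lines}. For a slanted line $L$, let $\hat L$ be the span of $\{\hat y:y\in L\}$. We need two facts.
\begin{enumerate}[(G1)]
\item The only linear relation among the $\hat y$, $y\in L$, is that their sum is $0$, and $\hat L^\perp=\hat L$. Indeed, $L$ meets each member of $\cL$ once, so the supports of these vectors partition $\cL$ into pairs. Thus $\hat L$ is isotropic of dimension $q-1=\frac12\dim U$.
\item If $L,L'$ are the two slanted lines through $y$, then $\hat L\cap\hat L'=\bbf_2\hat y$. By translation we may take $y=0$. A vector in $\hat L\cap\hat L'$ is represented by a subset of $\cL$ that is a union of pairs for both partitions. Such a subset contains $\ell_0(t,0)$ exactly when it contains $\ell_1(0,t)$, and exactly when it contains $\ell_1(0,gt)$. Since $g$ generates $\bbf_q^\times$, the subset is $\emptyset$, $\{Y_0,Y_1\}$ or the complement of one of these.
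\end{enumerate}

Write $y\sim y'$ if $y$ and $y'$ lie on a common slanted line, allowing $y=y'$. For $k\ge1$ define subspaces of $U^{\otimes k}$ by
\[
\cT_k(y)=\operatorname{span}\{\hat y_1\otimes\cdots\otimes\hat y_k:y\sim y_1\sim\cdots\sim y_k=0\},\qquad
\cT_k(L)=\sum_{y\in L}\hat y\otimes\cT_{k-1}(y).
\]
Here $\cT_0(0)=\bbf_2$, $\cT_0(y)=0$ for $y\ne0$, and $\cT_0(L)=0$. If $L,L'$ are the slanted lines through $y$ and $k\ge1$, then $\cT_k(y)=\cT_k(L)+\cT_k(L')$.

\begin{lmma}\label{walks}
$\sum_{y\in Y}\dim\cT_k(y)=\delta_k$.
\end{lmma}
\begin{proof}
We first prove by induction that, for every slanted line $L$ and every $y\in L$,
\[
(a_k)\quad\bigcap_{y'\in L\setminus\{y\}}\cT_k(y')=\cT_k(L),\qquad\qquad
(b_k)\quad\cT_k(L)\cap\big(\hat y\otimes U^{\otimes(k-1)}\big)=\hat y\otimes\cT_{k-1}(y).
\]
The inclusions $\supset$ are clear, and $(a_0)$ holds because $q\ge3$.

Assume $(a_{k-1})$. Suppose that $\sum_{y'\in L}\hat y'\otimes x_{y'}$, with $x_{y'}\in\cT_{k-1}(y')$, lies in $\hat y\otimes U^{\otimes(k-1)}$. By (G1), the $x_{y'}$ with $y'\ne y$ have a common value $x$. Then $x\in\cT_{k-1}(L)\subset\cT_{k-1}(y)$, and the sum equals $\hat y\otimes(x_y+x)$. This proves $(b_k)$.

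Assume $(b_k)$, and let $x$ belong to the left side of $(a_k)$. The first tensor factor of $x$ is orthogonal to $\hat y'$ for all $y'\in L\setminus\{y\}$. So $x\in\hat L\otimes U^{\otimes(k-1)}$ by (G1). Choose one such $y'$, let $L'$ be the other slanted line through it, and write $x=x_1+x_2$ with $x_1\in\cT_k(L)$ and $x_2\in\cT_k(L')$. By (G2), $x_2\in\hat y'\otimes U^{\otimes(k-1)}$. By $(b_k)$ for $L'$, $x_2\in\hat y'\otimes\cT_{k-1}(y')\subset\cT_k(L)$. This proves $(a_k)$.

Put $\alpha_k=\sum_y\dim\cT_k(y)$ and $\beta_k=\sum_L\dim\cT_k(L)$. By (G1) and $(a_{k-1})$, the kernel of $\bigoplus_{y\in L}\cT_{k-1}(y)\to\cT_k(L)$ is the diagonal copy of $\cT_{k-1}(L)$. By (G2) and $(b_k)$, the two slanted lines through $y$ satisfy $\cT_k(L)\cap\cT_k(L')=\hat y\otimes\cT_{k-1}(y)$. Each point lies on two slanted lines and each line has $q$ points. Hence
\[
\beta_k+\beta_{k-1}=2\alpha_{k-1},\qquad\alpha_k+\alpha_{k-1}=q\beta_k\qquad(k\ge1).
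\]
With $\alpha_0=1$ and $\beta_0=0$, this gives $\alpha_1=n-1$ and $\alpha_{k+1}=(n-2)\alpha_k-\alpha_{k-1}$.
\end{proof}

\subsection{The centre of $R_u\cap R_v$}

Use (F2) to identify $\cA_k$ with the $k$-th tensor power of $M_n$ over $\Delta$, and $P_k$ with $A^{\otimes k}$. Cups and the subspace $I_k\subset A^{\otimes k}$ are taken with respect to the basis $\{p_a\}$. Put
\[
C_k^+=\{x\in P_k:ZxZ=x\}.
\]
Since $Q_k=ZP_kZ$, the algebra $C_k$ is invariant under $\Ad Z$, with fixed part $C_k^+$. By \eqref{C1}, $C_k=C_k^+\oplus XC_k^+$.

\begin{ppsn}\label{top}
$\dim(C_k^+\cap I_k^\perp)\le1$ for all $k\ge1$.
\end{ppsn}
\begin{proof}
We construct a linear map $\Xi$ on $P_k$ that vanishes on $C_k^+$ and on $I_k$ and has rank at least $\delta_k-1$. By \eqref{delta} this is enough.

\smallskip\noindent\textbf{Step 1: the map $\Xi$.}
For $s_0,\dots,s_k\in\{0,1\}$ and $y_0,\dots,y_k\in Y$ with $y_k=0$, put
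\[
[s;y]=\bigotimes_{j=1}^k\big(E_{s_{j-1}s_j}\otimes W_{y_{j-1}}^*W_{y_j}\big).
\]
With tensor products over $\bbc$, these vectors form a basis of the part of $M_n^{\otimes k}$ in which adjacent $M_2$-indices match. Tensoring over $\Delta$ kills the complementary part. It also imposes the relations $xW_t\otimes W_t^*x'=x\otimes x'$ at the $j$-th tensor sign, for $t\in Y_{s_j}$. Such a relation replaces $y_j$ by $y_j+t$, and no scalar appears because $W_{y_j}$ occurs together with its adjoint. So $\cA_k$ has a basis indexed by $y_0,s_0,s_k$ and the lines $\ell_{s_j}(y_j)$, $0<j<k$.

We may therefore define $\Xi:\cA_k\to\bigoplus_{(y_0,s_0)}\Pi_{k+1}\otimes\bbc$ as follows. If $s_0=s_k$, then $\Xi[s;y]=0$. Otherwise
\[
\Xi[s;y]=\ell_{s_0}(y_0)\,\ell_{s_1}(y_1)\cdots\ell_{s_k}(y_k)\quad\text{in the summand }(y_0,s_0).
\]
Since $Z[s;y]Z=(-1)^{s_0+s_k}[s;y]$, the map $\Xi$ vanishes on $C_k^+$.

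The space $P_k$ is spanned by the vectors
\[
\{b;y\}=\bigotimes_{j=1}^k\big((1+b_j\sigma_1)\otimes W_{y_{j-1}}^*W_{y_j}\big)=\sum_s\prod_{j=1}^kb_j^{\,s_{j-1}+s_j}\,[s;y],
\]
where $b_j=\pm1$, $y_j-y_{j-1}\in Y_{b_j}$ and $y_k=0$. The component of $\Xi\{b;y\}$ in the summand $(y_0,s_0)$ is
\begin{equation}\label{Xi}
b_1^{s_0}b_k^{1-s_0}\;\ell_{s_0}(y_0)\prod_{j=1}^{k-1}\big(\ell_0(y_j)+b_jb_{j+1}\ell_1(y_j)\big)\;\ell_{1-s_0}(0).
\end{equation}

\smallskip\noindent\textbf{Step 2: $\Xi$ vanishes on $I_k$.}
A tensor with $1$ in position $j$ is a combination of vectors $[s;y]$ with $s_{j-1}=s_j$ and $y_{j-1}=y_j$. These are killed by the relations $\ell^2=0$.

The other cups have ranges with $\operatorname{span}\{p_a\otimes p_a\}$ in two adjacent positions $j,j+1$. Now $\sum_{t\in Y_b}W_t\otimes W_t^*=q\sum_pp\otimes p$, where $p$ runs over the minimal projections of $\cB_b$. Hence such a range is spanned by sums $\sum_{y_j\in L}\{b;y\}$, where $b_j=b_{j+1}$ and $L$ is a translate of $Y_{b_j}$ containing $y_{j-1}$ and $y_{j+1}$. By \eqref{Xi}, these sums are killed by the relation $\sum_{y\in L}(\ell_0(y)+\ell_1(y))=\sum_{\ell\in\cL}\ell=0$.

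\smallskip\noindent\textbf{Step 3: the rank.}
The elements \eqref{Xi} lie in $\Pi_{k+1}$, which has no $2$-torsion by Lemma \ref{ring}. So the rank of $\Xi$ on $P_k$ is at least the dimension of the span of the vectors $\Xi\{b;y\}$ reduced modulo $2$.

Put $o=\hat0$ and write $\cT_k(y)=\mathcal G(y)\otimes o$. By \eqref{Xi}, that span is the direct sum over $y\in Y$ of the ranges of the maps
\[
\mathcal G(y)\to\overline\Pi\oplus\overline\Pi,\qquad G\mapsto\big(\ell_0(y)\,G\,\ell_1(0),\ \ell_1(y)\,G\,\ell_0(0)\big).
\]
By Lemma \ref{walks}, the domains have total dimension $\delta_k$. It remains to show that the kernels have total dimension at most $1$.

Since $n$ is even, the rule $\partial\ell=1$ defines a derivation of $\overline\Pi$. It vanishes on $U$. If $G$ is in the kernel, applying $\partial$ to the two components gives
\[
\ell_0(y)G+G\ell_1(0)=0,\qquad\ell_1(y)G+G\ell_0(0)=0.
\]
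Adding these, we find that $\hat y\otimes G+G\otimes o$ maps to $0$ in $\overline\Pi$. By (G1), this tensor satisfies the hypothesis of Lemma \ref{inject}. Therefore $\hat y\otimes G=G\otimes o$ in $U^{\otimes k}$. Iterating gives $\hat y^{\otimes(k-1)}\otimes G=G\otimes o^{\otimes(k-1)}$. If $G\ne0$, it follows that $G=o^{\otimes(k-1)}$, and then that $y=0$.
\end{proof}

\begin{crlre}\label{growth}
$\dim C_k\le2\cdot4^k$.
\end{crlre}
\begin{proof}
Up to scalars, the cups and their adjoints are restrictions of the following $\Delta$-bimodule maps between the $\cA_k$: inserting $1$, replacing a factor $x$ by $\sum_axp_a\otimes p_a$, applying $E_\Delta$ to a factor, and multiplying two adjacent factors. The second is a bimodule map because $\{\sqrt n\,p_a\}$ is a Pimsner-Popa basis of $M_n$ over $\Delta$, so that $\sum_ap_a\otimes_\Delta p_a$ commutes with $M_n$.

All these maps commute with $\Ad Z$, so they preserve the spaces $C_k^+$. Thus a vector of $C_k^+$ orthogonal to the images of $C_{k-1}^+$ under all cups lies in $I_k^\perp$. By induction, $C_k^+$ is spanned by the images of the spaces $C_j^+\cap I_j^\perp$, $0\le j\le k$, under composites of cups. These composites correspond to Temperley-Lieb half-diagrams on $2k$ points, of which there are at most $4^k$ in all. Now apply Proposition \ref{top}, together with $C_0^+=\bbc$.
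\end{proof}

\begin{thm}\label{nonfactor}
For every even $n\ge6$ there are a complex Hadamard matrix $u$ of order $n$ and a diagonal matrix of signs $Z$ such that the centre of $R_u\cap R_{Zu}$ is $\bbc\oplus\bbc$.
\end{thm}
\begin{proof}
First let $n=2q$ and take the pair above. By Corollary \ref{growth}, $\|\Gamma\|\le2$. Since $\Gamma$ has a positive eigenfunction with eigenvalue $\sqrt n>2$, it is infinite. So it is $A_\infty$, $D_\infty$ or $\bbz$.

The map $\Ad Z$ preserves each $C_k$ and fixes each $e_k$, so it induces an automorphism of $(\Gamma,*)$ preserving $\mu$. By \eqref{C1}, the vertex $*$ has exactly two neighbours, and this automorphism exchanges them. That is impossible in $A_\infty$ and in $D_\infty$. Hence $\Gamma=\bbz$ with $*=0$, and $\mu$ is even. It follows that $\mu(j)=\cosh(j\theta)$, where $\theta>0$ and $2\cosh\theta=\sqrt n$. The solutions of $\Gamma\nu=\sqrt n\,\nu$ are spanned by $e^{j\theta}$ and $e^{-j\theta}$, and both are at most $2\mu$. By Lemma \ref{centre}, the centre of $N$ is two-dimensional.

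Any even $n\ge6$ can be written as $2qm$ with $q\ge3$ a prime power. Let $F$ be the Fourier matrix of order $m$, and suppose $m>1$. Jones towers respect tensor products, so
\[
R_{u\otimes F}\cap R_{Zu\otimes F}=(R_u\,\overline\otimes\,R_F)\cap(R_{Zu}\,\overline\otimes\,R_F)=(R_u\cap R_{Zu})\,\overline\otimes\,R_F.
\]
This algebra again has centre $\bbc\oplus\bbc$.
\end{proof}

\section{Concluding remarks: open questions}\label{S7}

Theorem \ref{A} decides whether factoriality holds for all pairs of order $n$, except when $n\ge7$ is odd. The argument of Section \ref{S6} uses $n\equiv0\pmod2$ throughout.

\smallskip
\noindent\textbf{Open Problem 1.} For which odd $n\ge7$ is there a pair whose intersection is not a factor?
\smallskip

The quantities $-\log\lambda$, $h$ and $-\log\kappa$ are the R\'enyi entropies of $\varrho$ of orders $0$, $1$ and $2$. The entropy $H$ lies between those of orders $1$ and $\frac12$, and Theorem \ref{two} shows that it can exceed the lower bound.

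\smallskip
\noindent\textbf{Open Problem 2.} Compute $H(R_u|R_v)$ when $n\ge3$ and $\varrho$ is not a multiple of a projection.
\smallskip

Theorem \ref{index} detects finite index after finitely many steps, but gives no bound on their number. Likewise, Proposition \ref{SWangle} describes the Sano-Watatani angle only through an infinite sequence of matrices.

\smallskip
\noindent\textbf{Open Problem 3.} For $u,v$ with algebraic entries, is there an algorithm that decides whether $R_u\cap R_v$ has finite index?

\end{document}
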